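\documentclass{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\PU}{\operatorname{PU}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

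\title{Projective unitary representations of infinite dimensional Lie groups without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janssens and Neeb proved that the central extension $G^\sharp$ defined by a \emph{smooth} projective unitary representation of a locally convex Lie group $G$ is a Lie group. We determine how much regularity this conclusion needs. For a continuous representation of any connected $G$, it suffices that a single ray be H\"older continuous of exponent $>\frac12$, or satisfy a Dini condition at the exponent $\frac12$. The Dini condition is optimal. For arbitrary positive exponents we find a complete obstruction, in a space that depends only on the locally convex space underlying the Lie algebra $\fg$. If $G$ is regular, this covers \emph{every continuous} projective unitary representation, and all of them lift to Lie group extensions if $\fg$ is, for instance, nuclear.
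\end{abstract}

\tableofcontents

\section*{Introduction}

A connected group $G$ of quantum symmetries acts on the rays of a Hilbert space $\cH$ through a homomorphism $\orho\colon G\to\PU(\cH)$. The unitary operators that implement this action form a central extension
\[
G^\sharp=\{(g,W)\in G\times\U(\cH) : \orho(g)=\overline W\}
\]
of $G$ by the circle group, and $G^\sharp$ acts linearly on $\cH$. If $\orho$ is continuous, then $G^\sharp$ is an extension of topological groups. To speak of its Lie algebra, and hence of a cocycle, a level or a central charge, one needs it to be a Lie group.

For finite dimensional Lie groups $G$ this is automatic by Bargmann's work \cite{Ba54} (see \cite{FW12} for a cohomological version). For Lie groups modelled on locally convex spaces, Janssens and Neeb \cite[Thm.~4.3]{JN19}, building on \cite[Thm.~A.4]{Ne10}, proved that $G^\sharp$ is a Lie group if $G$ is connected and some ray has a \emph{smooth} orbit map. From this they derived part A) of their main theorem \cite[Thm.~7.3]{JN19}, an equivalence between smooth projective representations of $G$ and smooth linear representations of its central Lie group extensions. This appears to be the most general result in the literature, and later work uses it in this form (cf.\ \cite[\S 2.1]{JNi24}). Smoothness is a real restriction, since a continuous representation may have no nonzero smooth vectors \cite{BN08}.

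Here we replace smoothness by a sharp condition on the transition probability $p$. In a chart around the identity, consider the estimate
\begin{equation}\label{eq:hray}
1-p([\psi]\,;\orho(x)[\psi])\le C\,h(q(x))\quad\text{for}\quad q(x)\le1,
\end{equation}
where $q$ is a continuous seminorm on $\fg$ and $h$ is nondecreasing. We call $[\psi]$ a \emph{H\"older ray} if \eqref{eq:hray} holds with $h(t)=t^{2\alpha}$ for some $\alpha>0$, and a \emph{Dini ray} if it holds with
\begin{equation}\label{eq:dini}
\int_0^1\frac{h(t)}{t^2}\,dt<\infty .
\end{equation}
We prove the following for continuous projective unitary representations.
\begin{itemize}
\item If $G$ is any connected locally convex Lie group, then one Dini ray makes $G^\sharp$ a Lie group (Theorem~\ref{thm:dini}). In particular, one H\"older ray of exponent $\alpha>\frac12$ is enough. We assume neither completeness nor an exponential function.
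\item Condition \eqref{eq:dini} is optimal. The conclusion fails for $\alpha=\frac12$, and for every $h$ that violates \eqref{eq:dini} and has $h(t)/t$ nondecreasing and $h(t)/t^2$ nonincreasing (Theorem~\ref{thm:sharp}).
\item A H\"older ray of any exponent determines a class $\kappa$ in a vector space $Q(\fg)$ that does not involve the Lie bracket. This class is the only obstruction to a Lie group structure on $G^\sharp$ in which the ray lifts to a H\"older vector (Theorem~\ref{thm:lie}).
\item If $G$ is regular, then H\"older rays are always dense (Theorem~\ref{thm:regular}), and $G^\sharp$ is a Lie group extension if and only if $\kappa=0$. If moreover $\fg$ is a $K$-space in the sense of Kalton, for example a nuclear space, then the equivalence of Janssens and Neeb extends to all continuous representations (Theorem~\ref{thm:main}).
\end{itemize}

The paper is arranged as follows. Section~\ref{sec:holder} sets up estimates in a chart, and Section~\ref{sec:cocycles} attaches a local cocycle to a ray. In Section~\ref{sec:Q} we introduce $Q(\fg)$ and relate it to the theory of twisted sums of Kalton \cite{Ka78} and Ribe \cite{Ri79}. The relevance of that theory to \emph{abelian} extensions of topological vector spaces by the circle is known \cite{Ca03,BCD13}.

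Section~\ref{sec:smoothing} contains the main step. On small scales, a cocycle on $G$ is approximately a cocycle on the vector group $\fg$, and this allows us to improve its order of vanishing. Each improvement requires a larger seminorm, but only finitely many are needed. Once the order exceeds $1$, Young's method of integration \cite{Yo36,FP06} yields a parallel transport, whose holonomy we identify with the integral of a smooth invariant $2$-form. Section~\ref{sec:lie} turns this into a Lie group structure on $G^\sharp$.

In Section~\ref{sec:regular} we produce H\"older rays for regular groups, by a minimax argument in the spirit of Nikishin's factorisation theorem \cite{Ni70}. The counterexamples in Section~\ref{sec:sharp} are relatives of Ribe's space and of its realisation by random variables \cite{Ka81}. Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:app} applies it to diffeomorphism groups and current groups.

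We leave open whether continuous representations of non-regular groups always have H\"older rays, and which classes in $Q(\fg)$ come from representations. Parts B) and C) of \cite[Thm.~7.3]{JN19}, on derived representations, are not changed by our results.

\subsection*{Notation and terminology}

Lie groups, $C^k$-maps and regularity are as in \cite{JN19,Ne06}. Throughout, $G$ is a Lie group modelled on a Hausdorff locally convex space, and $\fg$ is its Lie algebra. A \emph{central Lie group extension} is a central extension $\T\to\widehat G\to G$ of such Lie groups that has smooth local sections. The group $\U(\cH)$ carries the strong operator topology, and Lie group structures on $G^\sharp$ are required to induce its given topology. Scalar products are linear on the right. All seminorms are continuous, and $U_q:=\{x: q(x)\le1\}$. The constant $C$ may change from line to line.

\section{H\"older representations of locally convex Lie groups}\label{sec:holder}

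\subsection{Estimates in a chart}

We identify a neighbourhood of $\one\in G$ with a neighbourhood of $0\in\fg$ by a chart whose derivative at $\one$ is the identity. We write $x*y$ and $x^{-1}$ for the group operations in this chart, and put
\[
x^y:=y^{-1}*x*y,\qquad \mu_x(v):=\tfrac{d}{ds}\big|_{s=0}\,x^{-1}*(x+sv).
\]

\begin{Lemma}{\rm(Estimates for the group operations)}\label{lem:chart}
For every seminorm $r$ there is a seminorm $q$ such that, for $x,y\in U_q$ and $s\in[0,1]$,
\begin{gather*}
r(x*y-x-y)\le q(x)q(y),\qquad r(x^y)\le q(x),\qquad r\big(\tfrac{d}{ds}\,x*(sy)\big)\le q(y),\\
r(x^{-1}*y)\le q(y-x),\qquad r(y*x^{-1})\le q(y-x).
\end{gather*}
\end{Lemma}

\begin{proof}
Let $\Phi$ be a smooth $\fg$-valued map near $0$ in a locally convex space, and let $k\ge1$. Since $D^k\Phi$ is continuous and multilinear in the directions, there is a seminorm $n$ with $r(D^k\Phi(u)(v_1,\dots,v_k))\le n(v_1)\cdots n(v_k)$ for $n(u)\le1$. The first inequality now follows from $x*y-x-y=\int_0^1\!\int_0^1\partial_s\partial_{s'}\big((sx)*(s'y)\big)\,ds\,ds'$. The others follow from the case $k=1$ and integration along segments.
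\end{proof}

\begin{Definition}(Order of vanishing)\label{def:O}
Let $u$ be a function of $x_1,\dots,x_n\in\fg$ with values in a normed space, and let $a>0$. We write $u=O(t^a)$ if there are $q$ and $C$ such that $u$ is defined and $\|u\|\le Ct^a$ whenever $0<t\le1$ and $q(x_i)\le t$ for all $i$. \emph{A variable named $z$ is subject to $q(z)\le t^2$ instead.} For $\fg$-valued $u$, we require $r\circ u=O(t^a)$ for every seminorm $r$.
\end{Definition}

For example, $x*y=x+y+O(t^2)$. Such estimates may be substituted into each other finitely often, at the cost of enlarging $q$.

\subsection{H\"older rays and Dini rays}

For unit vectors $\phi,\psi$ with rank one projections $P_\phi,P_\psi$, we have $p([\phi]\,;[\psi])=|\langle\phi,\psi\rangle|^2$, and $\sqrt{1-p([\phi]\,;[\psi])}=\|P_\phi-P_\psi\|$ is a metric on $\bP(\cH)$. Given a projective unitary representation $(\orho,\cH)$, we put
\[
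d_\psi(g):=\sqrt{1-p([\psi]\,;\orho(g)[\psi])}.
\]

\begin{Definition}(H\"older and Dini conditions)
A \emph{modulus} is a nondecreasing function $h$ on $[0,1]$ with $h(0)=h(0+)=0$ and $h(t)>0$ for $t>0$. A ray is an \emph{$h$-ray} if \eqref{eq:hray} holds for some $q$ and $C$. It is a \emph{Dini ray} if $h$ can be chosen to satisfy \eqref{eq:dini}, and a \emph{H\"older ray} of exponent $\alpha>0$ if $d_\psi=O(t^\alpha)$. A vector $\psi$ in a unitary representation $\rho$ is a \emph{H\"older vector} if $\rho(x)\psi-\psi=O(t^\alpha)$ for some $\alpha>0$. A projective (linear) unitary representation is \emph{H\"older} if its H\"older rays (vectors) are dense.
\end{Definition}

These notions do not depend on the chart. As $G$ acts isometrically, H\"older representations are continuous. Condition \eqref{eq:dini} implies
\begin{equation}\label{eq:dinisum}
\sum_{k\ge0}2^kh(2^{-k})<\infty\quad\text{and hence}\quad h(t)\le Ct.
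\end{equation}
Thus Dini rays are H\"older of exponent $\frac12$. H\"older rays of exponent $>\frac12$ are Dini, and rays with a $C^1$ orbit map are H\"older of exponent $1$.

\begin{Example}(A H\"older representation that is not smooth)
The additive group $L^2([0,1],\R)$ acts on $L^2([0,1],\mathbb C)$ by $\rho(x)\psi=e^{ix}\psi$, without nonzero smooth vectors \cite{BN08}. Every bounded $\psi\ne0$ spans a Dini ray, because $\|\rho(x)\psi-\psi\|\le\|\psi\|_\infty\|x\|_2$.
\end{Example}

\section{Local cocycles}\label{sec:cocycles}

For a real function $b$ near $0\in\fg$, we use two coboundaries,
\[
\delta b(x,y):=b(x)+b(y)-b(x*y),\qquad \partial b(x,y):=b(x)+b(y)-b(x+y).
\]

\begin{Definition}(H\"older and thin cocycles)
A \emph{local cocycle} is a real function $f$ near $(0,0)\in\fg\times\fg$, not necessarily continuous, such that $f(x,0)=f(0,x)=0$ and
\begin{equation}\label{eq:cocycle}
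f(x,y)+f(x*y,w)=f(y,w)+f(x,y*w)
\end{equation}
for $x,y,w$ near $0$. Two local cocycles are \emph{equivalent}, $f\sim f'$, if $f'-f=\delta b$ near $(0,0)$, where $b=O(t^c)$ for some $c>0$. We call $f$
\begin{itemize}
\item \emph{$\beta$-H\"older} if $|f(x,y)|\le C\min(q(x),q(y))^\beta$ on $U_q\times U_q$ for some $q$ and $C$, and \emph{H\"older} if this holds for some $\beta>0$;
\item \emph{$a$-thin} if $f(x,z)=O(t^a)$ and $f(z,x)=O(t^a)$, with the convention on $z$ from Definition~\ref{def:O}.
\end{itemize}
\end{Definition}

A $\beta$-H\"older cocycle is $2\beta$-thin. A cocycle that is $O(t^a)$ is $a$-thin, and an $a$-thin cocycle is $O(t^{a/2})$. As in Lemma~\ref{lem:chart}, a smooth local cocycle satisfies $|f(x,y)|\le q(x)q(y)$ on some $U_q\times U_q$.

\subsection{The cocycle of a ray}

Let $\psi$ be a unit vector that spans a H\"older ray. Following \cite[Thm.~4.3]{JN19}, for $x$ near $0$ we let $\rho_\psi(x)$ be the unitary lift of $\orho(x)$ with $\langle\psi,\rho_\psi(x)\psi\rangle>0$. We regard unitary lifts as local sections of $G^\sharp\to G$. Note that $\rho_\psi(x^{-1})=\rho_\psi(x)^{-1}$, that $\|\rho_\psi(x)\psi-\psi\|\le\sqrt2\,d_\psi(x)$, and that $\rho_\psi(x)\psi$ is a smooth function of the ray $\orho(x)[\psi]$.

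We call a local section $\sigma$ a \emph{H\"older section for $[\psi]$} if $\sigma(x)\psi-\psi=O(t^c)$ for some $c>0$. Equivalently, $\sigma=e^{ib}\rho_\psi$ with $b=O(t^c)$ for some $c>0$.

\begin{Lemma}{\rm(The cocycle of a H\"older ray)}\label{lem:ray}
\begin{itemize}
\item[\rm(i)] There is a continuous local cocycle $f_\psi$ with
\[
\rho_\psi(x)\rho_\psi(y)=e^{if_\psi(x,y)}\rho_\psi(x*y),\qquad |f_\psi(x,y)|\le2\,d_\psi(x)\,d_\psi(y).
\]
In particular, $f_\psi$ is H\"older. It is $C^k$ if the orbit map of $[\psi]$ is $C^k$.
\item[\rm(ii)] If $\orho$ is H\"older, then all H\"older rays have the same H\"older sections, and their cocycles are equivalent.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Write $\rho_\psi(x)\psi=m(x)\psi+\eta(x)$ with $\eta(x)\perp\psi$. Then $\|\eta(x)\|=d_\psi(x)=d_\psi(x^{-1})$ and $m=(1-d_\psi^2)^{1/2}$. The phase is determined by
\[
e^{if_\psi(x,y)}\,m(x*y)=m(x)m(y)+\langle\eta(x^{-1}),\eta(y)\rangle .
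\]
If $d_\psi(x),d_\psi(y)\le\frac12$, then the right hand side has real part at least $\frac12$, and we define $f_\psi$ as its principal argument. This gives the bound and the regularity. Equation \eqref{eq:cocycle} holds modulo $2\pi$ by associativity, hence exactly because $|f_\psi|\le\frac12$.

(ii) Let $[\phi]$ be another H\"older ray, and write $\rho_\phi=e^{ib}\rho_\psi$. Then
\[
e^{ib(x)}\langle\psi,\phi\rangle=\langle\rho_\psi(x)\psi,\rho_\phi(x)\phi\rangle=\langle\psi,\phi\rangle+O(t^c)
\]
for some $c>0$. If $\langle\psi,\phi\rangle\ne0$, we can thus take $b=O(t^c)$, and $f_\phi=f_\psi+\delta b$. In general, density provides a H\"older ray that is orthogonal to neither $[\phi]$ nor $[\psi]$.
\end{proof}

\subsection{Scaling}

We shall repeatedly use the following form of Hyers' doubling argument \cite{Hy41}.

\begin{Lemma}{\rm(Scaling)}\label{lem:scale}
Let $u$ be a real function near $0\in\fg^n$ with $u(2x)=2^mu(x)+O(t^a)$, where $m\in\{1,2\}$.
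\begin{itemize}
\item[\rm(i)] If $a<m$ and $u$ is bounded near $0$, then $u=O(t^a)$.
\item[\rm(ii)] If $a>m$, then $u_\infty(x):=\lim_k2^{mk}u(2^{-k}x)$ exists for all $x\in\fg^n$, and $u=u_\infty+O(t^a)$.
\end{itemize}
In particular, if $\partial B=O(t^a)$ with $a>1$, then $B_\infty$ is additive and $B=B_\infty+O(t^a)$.
\end{Lemma}

\begin{proof}
Put $e(x):=u(2x)-2^mu(x)$. For (i), choose $K\ge0$ with $\frac12<2^Kt\le1$. Then
\[
u(x)=2^{-mK}u(2^Kx)-\sum_{k=0}^{K-1}2^{-m(k+1)}e(2^kx)=O(t^m)+O(t^a).
\]
For (ii), use $u_\infty(x)-u(x)=-\sum_{k\ge1}2^{m(k-1)}e(2^{-k}x)$. The last claim follows from $\partial B(x,x)=2B(x)-B(2x)$ and $2^k\partial B(2^{-k}x,2^{-k}y)\to0$.
\end{proof}

\begin{Lemma}{\rm(Regularity of cochains)}\label{lem:cochain}
Let $b=O(t^c)$ for some $c>0$.
\begin{itemize}
\item[\rm(i)] If $\delta b=O(t^a)$ with $a<1$, then $b=O(t^a)$. If the hypotheses hold uniformly for a family of functions $b$, then so does the conclusion.
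\item[\rm(ii)] If $\delta b$ is $a$-thin with $a<2$, then $\partial b=\delta b+O(t^a)$.
\item[\rm(iii)] If $\delta b$ is continuous, then $b$ is continuous near $0$. If $\delta b$ is $C^k$ with $1\le k\le\infty$ and $\delta b=O(t^2)$, then $b$ is $C^k$ near $0$.
\end{itemize}
\end{Lemma}

\begin{proof}
With $z:=(x*y)^{-1}*(x+y)=O(t^2)$, we have
\begin{equation}\label{eq:twocob}
\partial b(x,y)=\delta b(x,y)+\delta b(x*y,z)-b(z).
\end{equation}
In (i), this gives $\partial b=O(t^{\min(a,2c)})$, so $b=O(t^{\min(a,2c)})$ by Lemma~\ref{lem:scale}(i). Finitely many repetitions prove (i). In (ii) we have $\delta b=O(t^{a/2})$, so $b(z)=O(t^a)$ by (i), and \eqref{eq:twocob} proves the claim.

For (iii), continuity follows by letting $y\to0$ in $b(x*y)=b(x)+b(y)-\delta b(x,y)$. If $\delta b=O(t^2)$, then $\partial b=O(t^{3/2})$ by (ii). Hence $b=b_\infty+O(t^{3/2})$, where $b_\infty$ is additive and bounded near $0$, and therefore linear and continuous. Inserting $y=x^{-1}*(x+sv)$ and differentiating at $s=0$, we obtain
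\[
Db(x)(v)=b_\infty(\mu_x(v))-D(\delta b)(x,0)(0,\mu_x(v)).
\]
The right hand side is $C^{k-1}$ in $(x,v)$.
\end{proof}

\section{The obstruction space}\label{sec:Q}

\begin{Definition}(The space $Q(E)$)
For a locally convex space $E$, consider the germs at $0$ of real functions $B$ for which $\partial B$ is bounded near $(0,0)$. We define $Q(E)$ as the quotient of this vector space by the germs of sums of an additive function $E\to\R$ and a bounded function. No continuity is imposed.
\end{Definition}

A continuous linear map $T\colon E\to E$ acts on $Q(E)$ by $T^*[B]:=[B\circ T]$. Since $\partial B(Sx,Tx)$ is bounded near $0$, we have
\begin{equation}\label{eq:additive}
(S+T)^*=S^*+T^*.
\end{equation}

\begin{Definition}($K$-spaces)
A function $F\colon E\to\R$ is \emph{quasi-linear} if $F(sx)=sF(x)$ for $s\in\R$ and $|\partial F(x,y)|\le q(x)+q(y)$ for some seminorm $q$. The space $E$ is a \emph{$K$-space} if for every such $F$ there are a linear functional $\ell$, possibly discontinuous, and a seminorm $r$ with $|F-\ell|\le r$.
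\end{Definition}

\begin{Example}(Examples of $K$-spaces)\label{ex:K}
Uniformly convex Banach spaces \cite{Ka78} and the spaces $C(X)$ with $X$ compact \cite{KR83} are $K$-spaces, whereas $\ell^1$ is not \cite{Ka78,Ri79}.

Suppose that every seminorm on $E$ is dominated by a seminorm $q$ for which the completion of $E/\ker q$ is a $K$-space. Then $E$ is a $K$-space. Indeed, let $F$ be quasi-linear with respect to such a $q$. Since $F$ is linear on $\ker q$, we may assume that it vanishes there. Then $|F(x+y)-F(x)|\le q(x)$ for $y\in\ker q$, so it suffices to treat the restriction of $F$ to a linear complement of $\ker q$. This is a quasi-linear map on a normed space, and such maps extend quasi-linearly to the completion \cite[Thm.~3.1]{KP79}. In particular, \emph{nuclear spaces are $K$-spaces}, because their topology is defined by Hilbertian seminorms.
\end{Example}

The next lemma is a stability statement of a familiar kind (cf.\ \cite{Sk83,Ca03}). We prove it in the form that we need.

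\begin{Lemma}{\rm(Vanishing of $Q(E)$)}\label{lem:K}
If $E$ is a $K$-space, then $Q(E)=\{0\}$.
\end{Lemma}

\begin{proof}
Hyers' Theorem \cite{Hy41} says that a function $u\colon\R\to\R$ with $|\partial u|\le M$ is within $M$ of an additive function. Let $[B]\in Q(E)$. We may assume that $|\partial B|\le1$ on $U_q\times U_q$. For $x\in U_q$, put $u(n+s):=nB(x)+B(sx)$, where $n\in\Z$ and $0\le s<1$. Then $|\partial u|\le2$. As $|B(0)|\le1$ and $|B(sx)+B(-sx)|\le2$, we obtain an additive $\alpha\colon\R\to\R$ with
\begin{equation}\label{eq:line}
|B(sx)-\alpha(s)|\le5\quad\text{for}\quad|s|\le1 .
\end{equation}

Consider the pairs $(x,\alpha)$ with $x\in E$ and $\alpha$ additive, for which $B(sx)-\alpha(s)$ is bounded near $s=0$. They form a real vector space under componentwise addition and $\lambda(x,\alpha):=(\lambda x,\alpha(\lambda\,\cdot))$. By \eqref{eq:line}, it projects onto $E$. Choose a linear section $x\mapsto(x,\alpha_x)$. Then $\Lambda(x):=\alpha_x(1)$ is additive and $\Lambda(sx)=\alpha_x(s)$. Replacing $B$ by $B-\Lambda$, we may assume that $B$ is bounded near $0$ on every line. The functions $\alpha$ in \eqref{eq:line} are then bounded near $0$, hence linear.

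On each line $L$ through $0$, we thus find a linear function within $5$ of $B$ on $L\cap U_q$. (Use \eqref{eq:line} with $q(x)=1$, or Hyers' Theorem itself if $q|_L=0$.) These functions combine to a homogeneous $F\colon E\to\R$ with $|B-F|\le5$ on $U_q$. Since $\partial F$ is bounded near $(0,0)$, homogeneity makes $F$ quasi-linear. So $F$, and with it $B$, is a linear functional plus a function that is bounded near $0$.
\end{proof}

\section{Smoothing of H\"older cocycles}\label{sec:smoothing}

In this section we show that a class in $Q(\fg)$ decides whether a H\"older cocycle is equivalent to a smooth one. Representations play no role here.

\subsection{Comparison with the vector group}

\begin{Proposition}{\rm(Linearisation of thin cocycles)}\label{prop:lin}
Let $f$ be an $a$-thin local cocycle, where $0<a<3$ and $a\ne1,2$.
\begin{itemize}
\item[\rm(i)] There are a function $B\colon\fg\to\R$ and a continuous alternating bilinear form $\lambda$ on $\fg$, with $\lambda=0$ if $a<2$, such that $f=\lambda+\partial B+O(t^a)$.
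\item[\rm(ii)] We can choose $B$ bounded near $0$ if $a<1$, and also if $f=O(t^c)$ for some $c>1$.
\item[\rm(iii)] If $B$ is bounded near $0$, then $f$ is equivalent to a cocycle $\lambda+O(t^a)$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:chart}, we have $x+z=z'*x$ and $y+z=y*z''$ with $z',z''=O(t^2)$. Equation \eqref{eq:cocycle} for the triples $(z',x,y)$ and $(x,y,z'')$, together with thinness, gives
\begin{equation}\label{eq:perturb}
f(x+z,y)=f(x,y)+O(t^a),\qquad f(x,y+z)=f(x,y)+O(t^a).
\end{equation}
We may therefore replace $*$ by $+$ in \eqref{eq:cocycle}, up to an error:
\[
R_f(x,y,w):=f(x,y)+f(x+y,w)-f(y,w)-f(x,y+w)=O(t^a).
\]
For $\omega(x,y):=f(x,y)-f(y,x)$, we have
\[
\omega(x+y,w)-\omega(x,w)-\omega(y,w)=R_f(x,y,w)-R_f(x,w,y)+R_f(w,x,y)=O(t^a),
\]
so $\omega(2x,2y)=4\omega(x,y)+O(t^a)$. Apply Lemma~\ref{lem:scale} with $m=2$. If $a<2$, then $\omega=O(t^a)$, and we put $\lambda:=0$. If $a>2$, we put $\lambda:=\frac12\omega_\infty$. This function is alternating, biadditive and bounded near $(0,0)$, hence bilinear and continuous.

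Choose $q$ such that $f$ is bounded on $U_q\times U_q$, and define the bounded function
\[
B_1(x):=\sum_{k\ge0,\ 2^kx\in U_q}2^{-k-1}f(2^kx,2^kx).
\]
Then $\partial B_1(x,x)=f(x,x)$ on $U_q$. Hence $u:=f-\lambda-\partial B_1$ is bounded near $(0,0)$ and satisfies $u(x,x)=0$, $R_u=R_f$ and $u(x,y)=u(y,x)+O(t^a)$. Using $R_u(x,x,2y)$, $R_u(x,y,y)$, symmetry and $R_u(x,y,x+y)$ in turn, we find modulo $O(t^a)$ that
\begin{align*}
u(2x,2y)&\equiv u(x,2y)+u(x,x+2y)\equiv u(x,y)+u(x+y,y)+u(x,x+2y)\\
&\equiv u(x,y)+u(y,x+y)+u(x,x+2y)\equiv2u(x,y).
\end{align*}
Apply Lemma~\ref{lem:scale} with $m=1$. If $a<1$, then $u=O(t^a)$, and we take $B:=B_1$. If $a>1$, then $u=u_\infty+O(t^a)$, where $u_\infty$ is symmetric and $R_{u_\infty}=0$ on all of $\fg^3$. So $u_\infty$ defines an abelian extension of the abstract group $(\fg,+)$ by $\R$. As $\R$ is divisible, the extension splits. Thus $u_\infty=\partial F$, and we take $B:=B_1+F$. This proves (i), and (ii) for $a<1$. If $a>1$ and $f=O(t^c)$ with $c>1$, then $\partial B=O(t^{\min(a,c,2)})$, and $B-B_\infty$ is a choice that is bounded near $0$.

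For (iii), note that $\partial B=f-\lambda+O(t^a)=O(t^{a/2})$. Lemma~\ref{lem:scale} gives $B=O(t^{a/2})$, after subtraction of $B_\infty$ if $a>2$. With $z:=x*y-x-y$, we get
\[
\delta B(x,y)-\partial B(x,y)=\partial B(x+y,z)-B(z)=(f-\lambda)(x+y,z)+O(t^a)=O(t^a).
\]
Therefore $f-\delta B=\lambda+O(t^a)$.
\end{proof}

\subsection{Raising the H\"older exponent}

To a local cocycle $f$ we attach the function $A(x,y):=f(x,x^{-1}*y)$. It satisfies $A(0,x)=A(x,x)=0$ and, by \eqref{eq:cocycle},
\begin{equation}\label{eq:three}
A(x,y)+A(y,w)-A(x,w)=f(x^{-1}*y,\,y^{-1}*w).
\end{equation}
If $f=O(t^a)$, then we can choose $q$ so that $|A|\le1$ on $U_q\times U_q$ and
\begin{equation}\label{eq:threeest}
|A(x,y)+A(y,w)-A(x,w)|\le\max\big(q(y-x),q(w-y)\big)^a\quad\text{for } x,y,w\in U_q.
\end{equation}
For a \emph{chain} $\mathbf x=(x_0,\dots,x_n)$ in $U_q$ and $0<c\le1$ with $c<a$, put
\[
A(\mathbf x):=\sum_{i=1}^nA(x_{i-1},x_i),\qquad L_c(\mathbf x):=\sum_{i=1}^nq(x_i-x_{i-1})^c.
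\]
Young's argument \cite{Yo36} gives
\begin{equation}\label{eq:young}
|A(\mathbf x)-A(x_0,x_n)|\le\sum_{m\ge1}\big(2L_c(\mathbf x)/m\big)^{a/c}=C\,L_c(\mathbf x)^{a/c}.
\end{equation}
Indeed, if $n\ge2$, then the two terms of $L_c(\mathbf x)$ adjacent to some interior point have sum at most $2L_c(\mathbf x)/(n-1)$. Deleting this point changes $A(\mathbf x)$ by at most $(2L_c(\mathbf x)/(n-1))^{a/c}$, and it does not increase $L_c$. Induction on $n$ proves \eqref{eq:young}.

\begin{Proposition}{\rm(Improvement of the exponent)}\label{prop:raise}
Every H\"older cocycle is equivalent to an $a$-thin cocycle with $1<a<2$.
\end{Proposition}

\begin{proof}
It suffices to show that a $\beta$-H\"older cocycle $f$ with $\beta<\frac12$ is equivalent to a $c$-H\"older cocycle with $c:=\frac32\beta$. Finitely many such steps then lead to an exponent $>\frac12$, where we first decrease $\beta$ slightly, if necessary, to avoid the value $\frac12$.

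By Proposition~\ref{prop:lin}, we have $f\sim f'$ with $f'=O(t^{2\beta})$. Let $A$ and $q$ belong to $f'$ as above. Each step of a chain in $U_q$ contributes at most $2$ to $L_c$. So a chain $\mathbf x$ can be cut into at most $L_c(\mathbf x)+1$ consecutive chains with $L_c\le3$. By \eqref{eq:young}, there is a constant $M$ with $|A(\mathbf x)|\le M(L_c(\mathbf x)+1)$ for all chains. Hence
\[
b(x):=\inf\{A(\mathbf x)+ML_c(\mathbf x) : \mathbf x\text{ is a chain in }U_q\text{ from }0\text{ to }x\}
\]
is finite, and $b(y)\le b(x)+A(x,y)+Mq(y-x)^c$. Interchange $x$ and $y$, and use $|A(x,y)+A(y,x)|\le q(y-x)^{2\beta}$. This yields
\[
|b(y)-b(x)-A(x,y)|\le Cq(y-x)^c .
\]
After subtracting the constant $b(0)$, we have $b=O(t^c)$. The cocycle $f'':=f'+\delta b$ satisfies $f''(x,y)=\big(A(x,x*y)+b(x)-b(x*y)\big)+b(y)$. Thus, for some seminorm $r$,
\begin{equation}\label{eq:right}
|f''(x,y)|\le Cr(y)^c\quad\text{for}\quad x,y\in U_r.
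\end{equation}

To obtain the same bound in the first variable, put $\tau_w(x):=f''(x,w)-f''(w,x^w)$. Write $f''=f+\delta b'$, where $b'$ has a positive order of vanishing. Then
\[
\tau_w(x)=f(x,w)-f(w,x^w)+b'(x)-b'(x^w)=O(t^{c'})
\]
for some $c'>0$, uniformly for $w$ near $0$. Equation \eqref{eq:cocycle} for the triples $(x,y,w)$, $(x,w,y^w)$ and $(w,x^w,y^w)$ gives
\[
\delta\tau_w(x,y)=f''(x,y)-f''(x^w,y^w)=O(t^c),
\]
again uniformly. By Lemma~\ref{lem:cochain}(i), we have $\tau_w=O(t^c)$ uniformly for $w$ near $0$. Since $f''(x,w)=\tau_w(x)+f''(w,x^w)$, this and \eqref{eq:right} show that $f''$ is $c$-H\"older.
\end{proof}

\subsection{Parallel transport}

\begin{Proposition}{\rm(Cocycles of order $>1$)}\label{prop:smooth}
A local cocycle $f=O(t^a)$ with $a>1$ is equivalent to a smooth one.
\end{Proposition}

\begin{proof}
\emph{Step 1: Holonomy.} Choose $q$ as in \eqref{eq:threeest}. Let $\gamma\colon[0,1]\to U_q$ be a piecewise smooth path, of length $l(\gamma):=\int_0^1q(\gamma'_s)\,ds$. Apply \eqref{eq:young} with $c=1$ to the subintervals of a partition $(s_i)$. It shows that refining the partition changes $\sum_iA(\gamma_{s_{i-1}},\gamma_{s_i})$ by at most $C\sum_il(\gamma|_{[s_{i-1},s_i]})^a$. These sums therefore converge to a limit $I(\gamma)$ as the mesh tends to $0$, and
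\begin{equation}\label{eq:sew}
|I(\gamma)-A(\gamma_0,\gamma_1)|\le C\,l(\gamma)^a .
\end{equation}
The functional $I$ is invariant under reparametrisation and additive under concatenation. By \eqref{eq:threeest} with $w=x$, it changes sign under reversal.

For $x,v,w$ near $0$, equation \eqref{eq:cocycle} gives $A(x*v,x*w)=A(v,w)+f(x,w)-f(x,v)$. Hence $I(x*\gamma)=I(\gamma)+f(x,\gamma_1)-f(x,\gamma_0)$. Let $b(x)$ be the value of $I$ on the segment from $0$ to $x$. Then $b=O(t^a)$ by \eqref{eq:sew}, and
\begin{equation}\label{eq:radial}
f_1(x,y):=f(x,y)+\delta b(x,y)=I(\Delta_{x,y}).
\end{equation}
Here $\Delta_{x,y}$ is the loop made of $s\mapsto sx$, $s\mapsto x*(sy)$, and the reverse of $s\mapsto s(x*y)$.

\emph{Step 2: The cocycle $f_1$ is $(2a-1)$-thin.} Let one of $x,y$ be $O(t)$ and the other $O(t^2)$. By Lemma~\ref{lem:chart}, one of the three sides of $\Delta_{x,y}$ has length $O(t^2)$. The other two have speed $O(t)$, and their points with the same parameter $s$ differ by $O(t^2)$. Join these points by segments for $s=j/n$, where $n=\lceil1/t\rceil$ and $0<j<n$. This cuts $\Delta_{x,y}$ into $n$ loops of length $O(t^2)$ in the convex set $U_q$. By \eqref{eq:sew}, we get $f_1(x,y)=n\,O(t^{2a})=O(t^{2a-1})$.

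\emph{Step 3: Iteration.} Decreasing $a$, we may assume that $a<2$ and that none of the numbers $1+2^j(a-1)$ equals $2$. Since $f_1=O(t^a)$, Step 2 and Proposition~\ref{prop:lin} show that $f$ is equivalent to a cocycle $\lambda+O(t^{2a-1})$. If $2a-1<2$, then $\lambda=0$, and we start again with $a-1$ doubled. After finitely many rounds, we may assume that
\[
f=\lambda+O(t^c)\quad\text{with}\quad2<c<3,
\]
where $\lambda$ is continuous, bilinear and alternating.

\emph{Step 4: Curvature.} As $f=O(t^2)$, Step 1 applies to this $f$. Consider the smooth $2$-form $\Omega_x(v,w):=2\lambda(\mu_x(v),\mu_x(w))$. We claim that every smooth map $S\colon[0,1]^2\to U_q$, with boundary loop $\gamma$, satisfies
\begin{equation}\label{eq:stokes}
I(\gamma)=\int_{[0,1]^2}S^*\Omega .
\end{equation}
Divide the square into $2n^2$ triangles along the grid of mesh $1/n$. Let $D$ be one of them, with positively ordered vertices $u_0,u_1,u_2$, and put $x_i:=S(u_i)$. For $i=1,2$, Taylor's Theorem gives
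\[
x_{i-1}^{-1}*x_i=\mu_{x_0}\big(DS(u_0)(u_i-u_{i-1})\big)+O(n^{-2})
\]
in each seminorm, uniformly over the triangles by compactness. By \eqref{eq:three},
\[
A(x_0,x_1)+A(x_1,x_2)-A(x_0,x_2)=\int_DS^*\Omega+O(n^{-c}).
\]
Since $\lambda$ is alternating, the same computation gives $A(x_i,x_j)+A(x_j,x_i)=O(n^{-c})$. On summing over all triangles, the interior edges cancel, with a total error $O(n^{2-c})$. Letting $n\to\infty$ proves \eqref{eq:stokes}.

Finally, the map $S_{x,y}(s',s):=s'\,(x*(sy))$ has boundary $\Delta_{x,y}$. By \eqref{eq:radial} and \eqref{eq:stokes}, $f$ is equivalent to $(x,y)\mapsto\int_{[0,1]^2}S_{x,y}^*\Omega$. This is the usual local cocycle of an invariant $2$-form (cf.\ \cite{Ne02}). It is smooth near $(0,0)$, by differentiation under the integral sign.
\end{proof}

\subsection{The class of a H\"older cocycle}

Let $f$ be a H\"older cocycle. By Propositions~\ref{prop:raise} and~\ref{prop:lin}, there is an $a$-thin cocycle $f'\sim f$, with $1<a<2$, of the form $f'=\partial B+O(t^a)$. We define
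\[
\kappa(f):=[B]\in Q(\fg).
\]

\begin{Theorem}{\rm(Smoothing of H\"older cocycles)}\label{thm:cocycle}
The class $\kappa(f)$ depends only on the equivalence class of $f$. It vanishes if and only if $f$ is equivalent to a smooth local cocycle. If $\Phi$ is an automorphism of $G$ with derivative $T$ at $\one$, then $\kappa(f\circ(\Phi\times\Phi))=T^*\kappa(f)$.
\end{Theorem}

\begin{proof}
Let $f''=f'+\delta b=\partial B'+O(t^a)$ be a second choice, where $a$ is now the smaller of the two exponents. Then $\delta b$ is $a$-thin, so Lemma~\ref{lem:cochain}(ii) gives $\partial(B'-B-b)=O(t^a)$. By Lemma~\ref{lem:scale}, we have $[B']=[B]$.

If $f$ is equivalent to a smooth cocycle $f'$, then $f'=O(t^2)$, and we can take $B=0$. Conversely, if $[B]=0$, then we can make $B$ bounded near $0$ without changing $\partial B$. Propositions~\ref{prop:lin}(iii) and~\ref{prop:smooth} then yield a smooth cocycle equivalent to $f$.

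Composition with $\Phi$ preserves equivalence, thinness and the H\"older property. Since $\Phi(x)=Tx+O(t^2)$, equation \eqref{eq:perturb} gives $f'(\Phi(x),\Phi(y))=\partial(B\circ T)(x,y)+O(t^a)$, which proves the last assertion.
\end{proof}

Applied to a change of chart, the last argument also shows that $\kappa(f)$ does not depend on the chart.

\section{Projective representations and central Lie group extensions}\label{sec:lie}

If $\orho$ is H\"older, then by Lemma~\ref{lem:ray}(ii) the class $\kappa(f_\psi)$ is the same for all H\"older rays $[\psi]$. We denote it by $\kappa(\orho)$.

\begin{Theorem}{\rm(The Lie group structure on $G^\sharp$)}\label{thm:lie}
Let $(\orho,\cH)$ be a continuous projective unitary representation of $G$ with a H\"older ray $[\psi]$. Assume that $G$ is connected or that $\orho$ is H\"older.
\begin{itemize}
\item[\rm(i)] We have $\kappa(f_\psi)=0$ if and only if $G^\sharp$ has the structure of a central Lie group extension for which $\psi$ is a H\"older vector. Such a structure is unique.
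\item[\rm(ii)] If $\orho$ is H\"older and $\kappa(\orho)=0$, then this structure is independent of $[\psi]$. A nonzero vector is H\"older for $G^\sharp$ if and only if its ray is H\"older. For $1\le k\le\infty$, it has a $C^k$ orbit map if and only if its ray does.
\end{itemize}
\end{Theorem}

\begin{proof}
Call a H\"older section for $[\psi]$ \emph{good} if its cocycle is smooth. The section $e^{ib}\rho_\psi$ has cocycle $f_\psi+\delta b$, so by Theorem~\ref{thm:cocycle} good sections exist exactly when $\kappa(f_\psi)=0$. By Lemma~\ref{lem:cochain}(iii), good sections are continuous near $0$, and any two of them differ by a smooth function near $0$.

If $G^\sharp$ has a structure as in (i), then each smooth local section through $\one$ is good. Hence $\kappa(f_\psi)=0$, and the structure is unique.

Conversely, let $\sigma$ be a good section. The map $(x,\zeta)\mapsto\zeta\sigma(x)$, with $\zeta\in\T$, is a homeomorphism onto an open identity neighbourhood of $G^\sharp$. In these coordinates, multiplication and inversion are smooth near the identity. Such a local structure extends to a Lie group structure if the group is connected, and also if every inner automorphism is smooth near the identity \cite[\S II.2]{Ne06}. It remains to check the latter condition when $\orho$ is H\"older. For $(g,W)\in G^\sharp$, the section $\sigma'(x):=W\sigma(g^{-1}xg)W^{-1}$ has a smooth cocycle, and it is a H\"older section for the H\"older ray $[W\psi]$. By Lemma~\ref{lem:ray}(ii), it is good. It therefore differs from $\sigma$ by a smooth function, so conjugation by $(g,W)$ is smooth near the identity. This proves (i).

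The first two claims of (ii) follow from Lemma~\ref{lem:ray}(ii). If $[\phi]$ has a $C^k$ orbit map, then $f_\phi$ is $C^k$ and $O(t^2)$ by Lemma~\ref{lem:ray}(i). Lemma~\ref{lem:cochain}(iii) shows that $\sigma=e^{ib}\rho_\phi$ with $b$ of class $C^k$. So the orbit map of $\phi$ is $C^k$ near the identity, and hence everywhere. The converse follows by composing with smooth local sections.
\end{proof}

\begin{Theorem}{\rm(One Dini ray suffices)}\label{thm:dini}
If $[\psi]$ is a Dini ray, then $\kappa(f_\psi)=0$. In particular, if a continuous projective unitary representation of a connected locally convex Lie group has a Dini ray, then $G^\sharp$ is a central Lie group extension.
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:ray} gives $|f_\psi(x,y)|\le C\sqrt{h(q(x))\,h(q(y))}$. Since $h(t)\le Ct$, the cocycle $f_\psi$ is $\frac32$-thin. Thus $f_\psi=\partial B+O(t^{3/2})$ and $\kappa(f_\psi)=[B]$. After enlarging $q$, we have
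\[
|\partial B(x,y)|\le h_1(t):=C\big(h(t)+t^{3/2}\big)\quad\text{for}\quad q(x),q(y)\le t\le1 .
\]
For $x\in U_q$ and $k\ge1$, it follows that
\[
|2^kB(2^{-k}x)-2^{k-1}B(2^{-k+1}x)|\le2^{k-1}h_1(2^{-k}).
\]
The right hand side is summable by \eqref{eq:dinisum}. Hence $B_\infty(x)=\lim_k2^kB(2^{-k}x)$ exists on $\fg$, and $B-B_\infty$ is bounded on $U_q$. Moreover, $B_\infty$ is additive because $2^kh_1(2^{-k})\to0$. So $[B]=0$, and Theorem~\ref{thm:lie} applies.
\end{proof}

\section{Continuous representations of regular Lie groups}\label{sec:regular}

Let $G$ be regular. Then each $\xi\in C^\infty([0,1],\fg)$ is the right logarithmic derivative of a unique path starting at $\one$, and the endpoint $\operatorname{evol}(\xi)$ of this path is a smooth function of $\xi$ \cite{Mi84}. We only need the continuity of $\operatorname{evol}$ at $0$.

\begin{Lemma}{\rm(Long products of small elements)}\label{lem:products}
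If $G$ is regular, then for every identity neighbourhood $V$ there are a seminorm $q$ and $\theta>0$ such that $x_1^{\pm1}\cdots x_n^{\pm1}\in V$ whenever $\sum_iq(x_i)^\theta<1$.
\end{Lemma}

\begin{proof}
There are $k$ and a seminorm $r$ such that $\operatorname{evol}(\xi)\in V$ if $r(\xi^{(j)}(s))\le1$ for all $s$ and all $j\le k$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Let $\xi_x$ be the right logarithmic derivative of $s\mapsto\chi(s)x$. The map $(x,s)\mapsto\xi_x(s)$ is smooth and vanishes for $x=0$. As in Lemma~\ref{lem:chart}, and by compactness of $[0,1]$, there is a seminorm $q$ with $r(\xi_x^{(j)}(s))\le q(x)$ for $x\in U_q$, $s\in[0,1]$ and $j\le k$.

Put $\theta:=1/(k+1)$. If $\sum_iq(x_i)^\theta<1$, divide $[0,1]$ into intervals of lengths $l_n,\dots,l_1$ with $l_i>q(x_i)^\theta$. On the interval of length $l_i$, with left endpoint $s_i$, put $\xi(s):=l_i^{-1}\xi_{x_i}((s-s_i)/l_i)$. Then $\xi$ is smooth, and on this interval $r(\xi^{(j)}(s))\le l_i^{-j-1}q(x_i)\le1$ for $j\le k$. Thus $x_1\cdots x_n=\operatorname{evol}(\xi)\in V$. Since $x^{-1}=O(t)$, enlarging $q$ takes care of the signs.
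\end{proof}

\begin{Theorem}{\rm(Continuous implies H\"older)}\label{thm:regular}
Let $(\orho,\cH)$ be a continuous projective unitary representation of a regular Lie group $G$.
\begin{itemize}
\item[\rm(i)] The representation $\orho$ is H\"older.
\item[\rm(ii)] For any structure of a central Lie group extension on $G^\sharp$, the vectors that span H\"older rays are H\"older vectors.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $\pi$ be the orthogonal representation of $G$, by conjugation, on the real Hilbert space of selfadjoint Hilbert--Schmidt operators. Fix a ray $[\psi]$ and $0<\varepsilon<\frac18$, and put $v:=P_\psi$. Let $q$ and $\theta$ be given by Lemma~\ref{lem:products} for $V:=\{g:\|\pi(g)v-v\|_2\le\varepsilon/2\}$. Let $K$ be the closed ball of radius $\varepsilon$ around $v$. We claim that some $w\in K$ satisfies
\begin{equation}\label{eq:nik}
\|\pi(x)w-w\|_2^2\le8\varepsilon^{-1}q(x)^\theta\quad\text{for all}\quad x\in U_q .
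\end{equation}

Suppose that none does. The functions $w\mapsto\|\pi(x)w-w\|_2^2-8\varepsilon^{-1}s$, with $x\in U_q$ and $s>q(x)^\theta$, are convex and weakly lower semicontinuous, and $K$ is weakly compact. So there are finitely many of them, $F_1,\dots,F_n$ with parameters $(x_i,s_i)$, such that $\max_iF_i>0$ on $K$. The set of all $u\in\R^n$ that dominate $(F_i(w))_i$ for some $w\in K$ is closed and convex, and it misses $0$. Separating it from $0$, we find $\nu_i\ge0$ with $\sum_i\nu_iF_i>0$ on $K$. We normalise by $\sum_i\nu_is_i=\varepsilon/8$.

Consider the positive operator $L:=\sum_i\nu_i\big(2-\pi(x_i)-\pi(x_i)^{-1}\big)$ and the vector $w:=e^{-L}v$. Expanding the exponential shows that $w=\bE\,\pi(g)v$, where $g$ is the position at time $1$ of the random walk from $\one$ that jumps by each of $x_i$ and $x_i^{-1}$ at rate $\nu_i$. The sum of the numbers $q(x_i)^\theta$ over all jumps has expectation at most $2\sum_i\nu_is_i=\varepsilon/4$. By Markov's inequality and Lemma~\ref{lem:products}, the event $g\notin V$ has probability at most $\varepsilon/4$. Hence $\|w-v\|_2\le\varepsilon/2+2\cdot\varepsilon/4$, so that $w\in K$. But
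\[
\sum_i\nu_iF_i(w)=\langle w,Lw\rangle-1=\langle v,Le^{-2L}v\rangle-1<0 .
\]
This contradiction proves \eqref{eq:nik}.

Take $w$ as in \eqref{eq:nik}. The operators $v$, $w$ and $\pi(x)w$ have their spectra within $\varepsilon$ of $\{0,1\}$. On the circle $|\zeta-1|=\frac12$, their resolvents thus have norm at most $4$. Let $P$ be the spectral projection of $w$ for the interior of this circle. Integrating the resolvent identity over the circle gives
\[
\|P-P_\psi\|\le8\varepsilon<1,\qquad\|\pi(x)P-P\|\le8\,\|\pi(x)w-w\|_2 .
\]
So $P$ has rank one, and its range is a H\"older ray within $8\varepsilon$ of $[\psi]$.

(ii) Let $[\psi]$ be a H\"older ray and $\sigma$ a smooth local section through $\one$. Then $\sigma=e^{ib}\rho_\psi$, where $b$ is continuous, $b(0)=0$, and $\delta b$ is $\beta$-H\"older for some $\beta>0$. Choose a seminorm $r$ with $|b(x)|\le1$ and $|\delta b(x,y)|\le Cr(y)^\beta$ for $x,y\in U_r$. Apply Lemma~\ref{lem:products} to $V=U_r$, with $q\ge r$. If $t$ is small and $q(x)\le t$, then $x^j\in V$ for $j\le n:=\lfloor t^{-\theta}/2\rfloor$. From
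\[
n\,b(x)=b(x^n)+\sum_{j=1}^{n-1}\delta b(x^j,x)
\]
we obtain $|b(x)|\le1/n+Ct^\beta$. So $\sigma$ is a H\"older section, and $\psi$ is a H\"older vector.
\end{proof}

\section{Optimality of the Dini condition}\label{sec:sharp}

\begin{Theorem}{\rm(Necessity of the Dini condition)}\label{thm:sharp}
Let $h$ be a modulus such that $h(t)/t$ is nondecreasing, $h(t)/t^2$ is nonincreasing, and $\int_0^1h(t)t^{-2}\,dt=\infty$. Then the Banach--Lie group $G=(\ell^1,+)$ has a projective unitary representation with a dense set of $h$-rays for which $G^\sharp$ is not a central Lie group extension.
\end{Theorem}

\begin{proof}
We may assume that $h(1)=1$. Since $h(\sqrt{s'})\le(1+s'/s)\,h(\sqrt s)$, the least concave majorant $H$ of $s\mapsto h(\sqrt s)$ on $[0,1]$ satisfies $h(t)\le H(t^2)\le2h(t)$. It is nondecreasing, with $H(0+)=0$ and $H(1)=1$. Any such concave function is an average of the functions $s\mapsto\min(s/s',1)$ with $0<s'\le1$. Hence there is a random variable $X\ge1$ with
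\[
h(t)\le\bE\min(t^2X^2,1)\le2h(t)\quad\text{for}\quad0\le t\le1 .
\]
As $\int_0^1\min(t^2X^2,1)\,t^{-2}\,dt\le2X$, we have $\bE X=\infty$.

Let $X_1,X_2,\dots$ be independent copies of $X$, and let $\cH$ be the $L^2$-space of the underlying probability space. Since $h(t)/t$ is nondecreasing,
\begin{equation}\label{eq:super}
\sum_n\bE\min(x_n^2X_n^2,1)\le2\sum_nh(|x_n|)\le2h(\|x\|_1)\quad\text{for}\quad\|x\|_1\le1 .
\end{equation}
Put $m(s):=\bE(sX1_{\{|sX|\le1\}})$. By \eqref{eq:super}, the Borel--Cantelli Lemma and Kolmogorov's convergence theorem, the series $S(x):=\sum_n(x_nX_n-m(x_n))$ converges almost surely for each $x\in\ell^1$. The difference $S(x)+S(y)-S(x+y)$ is almost surely constant. Multiplication by $e^{iS(x)}$ therefore defines a projective unitary representation of $\ell^1$, and $G^\sharp$ is abelian.

For $\|x\|_1\le1$, independence and \eqref{eq:super} give
\[
1-|\bE e^{iS(x)}|\le\sum_n\big(1-|\bE e^{ix_nX_n}|\big)\le\sum_n\bE(1-\cos x_nX_n)\le4h(\|x\|_1).
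\]
So there is $\zeta\in\T$ with $\|\zeta e^{iS(x)}-1\|_2^2\le8h(\|x\|_1)$. It follows that every nonzero bounded function spans an $h$-ray, and these rays are dense.

Suppose that $G^\sharp$ is a central Lie group extension, and let $\sigma$ be a smooth local section through $\one$. Its cocycle is $O(t^2)$. Hence $W(x):=\lim_k\sigma(2^{-k}x)^{2^k}$ exists for all $x$, and near $0$ it differs from $\sigma(x)$ by a phase of size $O(t^2)$. As $G^\sharp$ is abelian, the same estimate shows that $W$ is a homomorphism. Thus $W$ is a continuous unitary representation of $\ell^1$ that lifts $\orho$.

On the coordinate axes, we have $W(se_n)=e^{is(X_n-a_n)}$ with $a_n\in\R$. The sequence $(a_n)$ is bounded: otherwise $s_n:=\pi/a_n\to0$ along a subsequence, while $W(s_ne_n)1=-e^{is_nX_n}\to-1$. By the strong law of large numbers,
\[
Y_N:=\frac1N\sum_{n=1}^N(X_n-a_n)\to\infty\quad\text{almost surely}.
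\]
On the other hand, $e^{isY_N}=W(\frac sN(e_1+\dots+e_N))$. By continuity of $W$, there is $\varepsilon>0$ with $\bE\cos(sY_N)\ge\frac12$ for all $N$ and $0\le s\le\varepsilon$. Averaging over $s$ gives $\bE\big(\sin(\varepsilon Y_N)/(\varepsilon Y_N)\big)\ge\frac12$, which contradicts dominated convergence.
\end{proof}

\begin{Example}(The logarithmic scale)
Let $h(t)=t\,(\log(e/t))^{-s}$ with $s\ge0$. Then density of the $h$-rays forces $G^\sharp$ to be a Lie group extension, for all $G$ and $\orho$, if and only if $s>1$. The case $s=0$ is the H\"older exponent $\frac12$.
\end{Example}

\section{The main theorem}\label{sec:main}

We now collect our results in the categorical language of \cite[\S 7]{JN19}.

\begin{Definition}(Representation categories)
All Hilbert spaces below are nonzero.
\begin{itemize}
\item[$\mathit{I}_c$.] The objects are the continuous projective unitary representations $(\orho,\cH)$ of $G$. A morphism is a linear isometry $J\colon\cH\to\cH'$ that intertwines the actions on rays.
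\item[$\mathit{II}_c$.] The objects are triples $(\widehat G,\rho,\cH)$ of a central Lie group extension of $G$ and a continuous unitary representation of $\widehat G$ with $\rho(\zeta)=\zeta\one$ for $\zeta\in\T$. A morphism is a pair $(\Phi,J)$ of an isomorphism of central Lie group extensions and a linear isometry with $J\rho(\widehat g)=\rho'(\Phi(\widehat g))J$.
\end{itemize}
We write $\mathit{I}_H$ and $\mathit{II}_H$ for the full subcategories of H\"older representations, and $\mathbf P\colon\mathit{II}_c\to\mathit{I}_c$ for the functor that passes to the action on rays.
\end{Definition}

\begin{Theorem}{\rm(Main theorem)}\label{thm:main}
Let $G$ be any locally convex Lie group.
\begin{itemize}
\item[\rm A)] The functor $\mathbf P$ is an equivalence from $\mathit{II}_H$ onto the full subcategory of $\mathit{I}_H$ defined by $\kappa(\orho)=0$. For $1\le k\le\infty$, it matches vectors with a $C^k$ orbit map and rays with a $C^k$ orbit map.
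\item[\rm B)] This subcategory contains every object of $\mathit{I}_H$ that has a Dini ray. Here the Dini condition cannot be replaced by any modulus $h$ as in Theorem~{\rm\ref{thm:sharp}}, even if the $h$-rays are assumed to be dense.
\item[\rm C)] If $G$ is regular, then $\mathit{I}_H=\mathit{I}_c$ and $\mathit{II}_H=\mathit{II}_c$. A continuous projective unitary representation then comes from a central Lie group extension if and only if $\kappa(\orho)=0$, and this extension is unique up to isomorphism. If in addition $\fg$ is a $K$-space, then $\mathbf P\colon\mathit{II}_c\to\mathit{I}_c$ is an equivalence.
\end{itemize}
\end{Theorem}

\begin{proof}
For an object of $\mathit{II}_c$, the map $\widehat g\mapsto(g,\rho(\widehat g))$ is a continuous homomorphism $\widehat G\to G^\sharp$ and a morphism of principal $\T$-bundles over $G$. It is therefore an isomorphism of topological groups. So we may regard $\widehat G$ as $G^\sharp$, equipped with a Lie group structure.

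A) H\"older vectors span H\"older rays, so $\mathbf P$ maps $\mathit{II}_H$ to $\mathit{I}_H$. The statements on its image and on $C^k$ orbit maps are contained in Theorem~\ref{thm:lie}. It remains to show that $\mathbf P$ is fully faithful on $\mathit{II}_H$. Let $J$ be a morphism between the images of two objects. Two isometries that agree on rays differ by a scalar. So for $(g,W)\in G^\sharp$ there is exactly one lift $W'$ of $\orho'(g)$ with $W'J=JW$. The group isomorphism $\Phi(g,W):=(g,W')$ is thus the only candidate for a morphism $(\Phi,J)$. It takes H\"older sections for $[\psi]$ to H\"older sections for $[J\psi]$, and it preserves their cocycles. By the proof of Theorem~\ref{thm:lie}, the smooth local sections through $\one$ are exactly the H\"older sections with a smooth cocycle. Hence $\Phi$ is an isomorphism of Lie groups.

B) This is Theorem~\ref{thm:dini} together with Theorem~\ref{thm:sharp}.

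C) The two equalities follow from Theorem~\ref{thm:regular}. The remaining claims follow from A) and Lemma~\ref{lem:K}.
\end{proof}

\begin{Remark}(The smooth case)
Smooth rays are Dini rays. So parts A) and B) with $k=\infty$ contain part A) of \cite[Thm.~7.3]{JN19}. The objects in that paper carry a marked ray, which makes no difference because $\mathbf P$ does not change the isometry $J$.
\end{Remark}

\section{Applications}\label{sec:app}

\subsection{Diffeomorphism groups and gauge groups}

Let $M$ be a compact manifold. The group $\operatorname{Diff}(M)$ and the gauge groups of principal bundles over $M$ with finite dimensional structure group are regular \cite{Mi84,Ne06}, and their Lie algebras are nuclear. By Theorem~\ref{thm:main} and Example~\ref{ex:K}, each of their continuous projective unitary representations determines a central Lie group extension, and hence a class in the continuous Lie algebra cohomology $H^2(\fg,\R)$. In particular, the central charge for $\operatorname{Diff}(\mathbb S^1)_+$ and the level for loop groups are defined without any assumption of smoothness or positive energy.

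\begin{Corollary}{\rm(Linear lifts)}
Let $G$ be a $1$-connected regular Lie group such that $\fg$ is a $K$-space and $H^2(\fg,\R)=\{0\}$. Then every continuous projective unitary representation of $G$ lifts to a continuous unitary representation of $G$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $G^\sharp$ is a Lie group. It is regular because it is an extension of regular Lie groups \cite[Thm.~V.1.8]{Ne06}. Its Lie algebra extension has a continuous homomorphic section. As $G$ is $1$-connected and $G^\sharp$ is regular, this section integrates to a smooth homomorphic section $G\to G^\sharp$ \cite{Mi84}.
\end{proof}

This applies to the universal cover of $\operatorname{Diff}(M)_0$ if $\dim M>1$, since the second continuous cohomology of its Lie algebra vanishes (see \cite[Thm.~B]{JNi24}).

\subsection{Current groups}

Although $Q(\fg)$ does not involve the bracket, the class $\kappa(\orho)$ is invariant under the adjoint action. This can force it to vanish when $\fg$ is not a $K$-space.

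\begin{Corollary}{\rm(Current algebras)}
Let $\fk$ be a finite dimensional perfect real Lie algebra, and let $\mathcal A$ be a commutative unital real locally convex algebra. Let $G$ be a regular Lie group with Lie algebra $\mathcal A\otimes\fk$. Then $\mathbf P\colon\mathit{II}_c\to\mathit{I}_c$ is an equivalence.
\end{Corollary}

\begin{proof}
Let $\orho$ be continuous, let $[\psi]$ be a H\"older ray, and put $\kappa:=\kappa(\orho)$. For $g\in G$ and $[\phi]:=\orho(g)^{-1}[\psi]$, we have $f_\psi(gxg^{-1},gyg^{-1})=f_\phi(x,y)$. Theorem~\ref{thm:cocycle} therefore gives $\Ad_g^*\kappa=\kappa$.

A functional that annihilates the ranges of all operators $e^{\ad y}-1$, $y\in\fk$, annihilates $[\fk,\fk]=\fk$. So there are finitely many $y_i\in\fk$ and $T_i\in\operatorname{End}(\fk)$ with $\sum_i(e^{\ad y_i}-1)T_i=\mathrm{id}_\fk$. For $g_i:=\exp(1\otimes y_i)$, we have $\Ad_{g_i}=1\otimes e^{\ad y_i}$. Now \eqref{eq:additive} yields
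\[
\kappa=\sum_i(1\otimes T_i)^*(\Ad_{g_i}^*\kappa-\kappa)=0,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

An example is the group of loops in $\operatorname{SU}(n)$, $n\ge2$, with absolutely convergent Fourier series. It is modelled on $\ell^1$, like the group in Theorem~\ref{thm:sharp}, but all of its continuous projective unitary representations come from central Lie group extensions.

\end{document}
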